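\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage{tikz}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\CP}{CP$(N-1)$}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\wt}{\widetilde}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cE}{{\mathcal E}}

\title{\bf Closed-form large-$N$ solution of the $\mu$-deformed \CP\ model on the non-Abelian string}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve the world sheet theory of the non-Abelian string in ${\mathcal N}=2$ supersymmetric QCD deformed by an adjoint mass $\mu$. The solution holds at leading order in $1/N$ and to all orders in the deformation and in the $Z_N$-symmetric quark mass differences. The effective potential is elementary and has a hidden convexity, so the ground state is unique. Its only singularity is one line of third order transitions between a strong coupling phase and a Higgs phase. At strong coupling we find the topological susceptibility and the confining force between kinks. Both are analytic, so the two strong coupling phases proposed earlier are a single phase. In the Higgs phase we find the energies of the quasivacua next to the ground state and the exact lines on which they disappear. These lines never meet the transition line at $\mu>0$, and there are no tricritical points. Near the supersymmetric critical point, confined monopoles disappear, reappear and disappear again as $\mu$ grows.
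\end{abstract}

\newpage
\tableofcontents
\newpage

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

The flux tubes of ${\mathcal N}=2$ supersymmetric QCD (SQCD) with gauge group U$(N)$ and $N$ flavors carry orientational moduli \cite{HT1,ABEKY,SY,HT2}. The moduli form an ${\mathcal N}=(2,2)$ \CP\ model on the world sheet, and the kinks of this model are monopoles confined on the string. A mass $\mu$ for the adjoint multiplet takes the bulk theory towards ${\mathcal N}=1$ SQCD. Ievlev and Yung showed that on the world sheet it makes the fermions massive and adds a potential for the moduli \cite{IY}. The resulting $\mu$-deformed \CP\ model determines which excited strings and confined monopoles survive the loss of ${\mathcal N}=2$ supersymmetry.

Gorsky, Ievlev and Yung \cite{GIY} (see also \cite{thesis}) derived the large-$N$ effective potential of this model. They studied it by expansions in limiting regimes and numerically at $N=16$. Their phase diagram has two strong coupling phases, two Higgs phases and two tricritical points. The transition between the strong coupling phases was obtained from a piecewise quadratic model of the chiral anomaly, and the authors noted that its vicinity was not under control.

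The two ends of the interpolation are better understood. Without twisted masses they were solved in \cite{DLD,W79,DDL}, and twisted masses were included in \cite{Ferrari,GSY,BSY}. More recently Sumbatian, Ievlev and Yung \cite{SIY} corrected the solution of the bosonic model with $Z_N$-symmetric masses and found its Higgs potential in closed form. Their model has no fermions and preserves $Z_N$. For soft breaking without twisted masses, Nguyen and \"Unsal \cite{NU} argued from instantons that the passage to the bosonic model is smooth, while Dine \cite{Dine} argued that confinement is absent at any finite fermion mass.

In this paper we solve the interpolating model itself, with no expansion in $\mu$ or in the mass scale $\Delta m$. The results change the phase diagram of \cite{GIY}.
\begin{itemize}
\item The ground state is unique and is given by one elementary equation, Eq.~\eqref{vac}. It is analytic everywhere except on the line \eqref{line}, where the transition is of third order.
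\item The confining force between kinks at strong coupling is given by Eq.~\eqref{chi}. It is analytic in the whole strong coupling region, so there is only one strong coupling phase.
\item The $j$-th Higgs quasivacuum exists if and only if the ratio $\rho$ of Eq.~\eqref{rho} exceeds $2|j|-1$. Its energy is given by Eq.~\eqref{Ej}.
\item For every $\mu>0$ a strip without kinks separates the strong coupling phase from the Higgs region with kinks. There are no tricritical points.
\end{itemize}

Section~\ref{sec:model} recalls the model. In Sec.~\ref{sec:pot} we sum the effective potential and find its minimum. Sections~\ref{sec:strong} and \ref{sec:higgs} treat the strong coupling and Higgs regimes. In Sec.~\ref{sec:cont} we remove the cutoff, which makes all the curves explicit. Section~\ref{sec:concl} presents the phase diagram. Two technical steps are left to the Appendices.

\section{Review of the $\mu$-deformed \CP\ model}\label{sec:model}

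The Euclidean Lagrangian is \cite{IY,GIY}
\begin{equation}
\begin{aligned}
{\mathcal L}={}&|\nabla_\mu n^l|^2+\bar\xi_l\,i\bar\sigma^\mu\nabla_\mu\xi^l+iD(\bar n_ln^l-2\beta)\\
&+\sum_l\Big(|\sqrt2\sigma-m_l|^2+\upsilon\re(m_l-m_0)\Big)|n^l|^2\\
&+i\sum_l\Big[(\sqrt2\sigma-m_l-\lambda)\,\bar\xi_{Rl}\xi^l_L+(\sqrt2\bar\sigma-\bar m_l-\lambda)\,\bar\xi_{Ll}\xi^l_R\Big],
\end{aligned}
\end{equation}
with $\nabla_\mu=\partial_\mu-iA_\mu$ and the constraint $\bar n_l\xi^l=0$. The quark masses lie on a circle,
\begin{equation}
m_l=m-\Delta m\,e^{i\varphi_l},\qquad \varphi_l=\frac{2\pi l}{N},\qquad l=0,\dots,N-1 .
\end{equation}
The ultraviolet cutoff is the mass $m_G$ of the bulk gauge bosons, and $\Lambda$ denotes the scale of the two-dimensional theory.

The couplings $\upsilon$ and $\lambda$ are functions of the physical adjoint mass $\wt\mu$. At small $\wt\mu$,
\begin{equation}
\upsilon=\wt\mu,\qquad \lambda=\wt\lambda_0\wt\mu,\qquad \wt\lambda_0\approx0.3,
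\label{small}
\end{equation}
while $\lambda\to m_G$ at large $\wt\mu$. Their form in between is not known. We therefore treat $\upsilon\ge0$ and $\lambda>0$ as independent, and our results apply to any interpolation.

For constant $\sigma$ and $D$ the boson and fermion masses are
\begin{equation}
M_l^2=iD+\upsilon\re(m_l-m_0)+|\sqrt2\sigma-m_l|^2,\qquad \cM_l=m_l+\lambda-\sqrt2\sigma .
\end{equation}
Let one component $n\equiv n^j$ be allowed to condense. The effective potential derived in \cite{GIY} is
\begin{equation}
\begin{aligned}
V=M_j^2|n|^2+\frac1{4\pi}\sum_l\Bigg\{&iD\Big[1-\ln\frac{M_l^2}{\Lambda^2}\Big]+(M_l^2-iD)\Big[1-\ln\frac{M_l^2}{m_G^2}\Big]\\
&-|\cM_l|^2\Big[1-\ln\frac{|\cM_l|^2}{m_G^2}\Big]\Bigg\}.
\end{aligned}
\label{V}
\end{equation}
Whether the term $l=j$ is kept in the sum is a $1/N$ effect, of the same order as the fluctuations of the auxiliary fields. We neglect such effects throughout and take $N\to\infty$ at fixed parameters. As in \cite{GIY}, Eq.~\eqref{V} defines the regularized model also when $\lambda$ is comparable to $m_G$.

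\section{Effective potential in closed form}\label{sec:pot}

From now on we set $\Lambda=1$ and write
\begin{equation}
\Delta=\Delta m,\qquad \ell=\ln\Delta^2,\qquad L=\ln m_G^2,\qquad h=\lambda L,\qquad \delta=\frac\upsilon2-\lambda .
\end{equation}

\subsection{Summation over flavors}

Introduce the fields
\begin{equation}
z=m+\lambda-\sqrt2\sigma,\qquad w=z+\delta,\qquad a=iD+|z-\lambda|^2+\Delta^2+\upsilon\Delta .
\end{equation}
The masses become
\begin{equation}
M_l^2=a-2\Delta\re\big(we^{-i\varphi_l}\big),\qquad \cM_l=z-\Delta e^{i\varphi_l}.
\label{masses}
\end{equation}
Let $\langle\cdots\rangle$ denote the average over $l$. Then $\langle M^2-iD-|\cM|^2\rangle=\lambda^2+\upsilon\Delta-2\lambda\re z$, and \eqref{V} takes the form
\begin{equation}
\begin{gathered}
V=\frac N{4\pi}\Big[U+L(\lambda^2+\upsilon\Delta)\Big],\\
U=\frac{4\pi}NM_j^2|n|^2+\langle\Phi(M^2)\rangle-\langle\Phi(|\cM|^2)\rangle-2h\re z,
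\end{gathered}
\label{U0}
\end{equation}
where $\Phi(t)=t(1-\ln t)$.

At large $N$ the averages are integrals over the circle. Averages of this type were used in \cite{GSY,BSY,SIY}. For $x\ge y\ge0$ and $t=|x-ye^{i\varphi}|^2$ we have $\ln t=\ln x^2-2\sum_{k\ge1}(y/x)^k\cos(k\varphi)/k$, and hence
\begin{equation}
\langle\ln t\rangle=\ln x^2,\qquad \langle\Phi(t)\rangle=x^2-y^2-(x^2+y^2)\ln x^2,\qquad \langle t^{-1}\rangle=\frac1{x^2-y^2}.
\label{avg}
\end{equation}
For $y<x$ the discrete sums differ from these values by $O((y/x)^N)$.

The squared boson masses have this form, with $x^2+y^2=a$ and
\begin{equation}
xy=p\equiv\Delta|w| .
\end{equation}
Varying \eqref{U0} with respect to $a$ and $\bar n$ gives $4\pi|n|^2/N=\ln x^2$ and $M_j^2\,n=0$. A condensate requires a massless component, that is, $x=y$. For each $z$ there is therefore exactly one solution,
\begin{equation}
\begin{aligned}
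&p<1:&& n=0,\quad x=1,\quad y=p&&\text{(strong coupling)},\\
&p>1:&& |n|^2=\frac N{4\pi}\ln p,\quad x=y=\sqrt p&&\text{(Higgs)}.
\end{aligned}
\label{branches}
\end{equation}
For the fermions, $x$ and $y$ are the larger and the smaller of $|z|$ and $\Delta$. We obtain the potential on the whole complex plane,
\begin{equation}
U(z)=B(\Delta|z+\delta|)+F(|z|)-2h\re z,
\label{U}
\end{equation}
where
\begin{equation}
B(p)=\begin{cases}1-p^2,&p\le1,\\-2p\ln p,&p\ge1,\end{cases}\qquad
F(r)=(r^2+\Delta^2)\ln\max(r^2,\Delta^2)-|r^2-\Delta^2| .
\label{BF}
\end{equation}
The second line of $B$ is the Higgs potential of \cite{SIY}. As a check, at $h=\delta=0$ the potential vanishes on the circle $|z|=\max(1,\Delta)$ of supersymmetric vacua.

\subsection{Convexity}

The potential is not convex in $z$. Consider, however, its slopes with respect to the \emph{squared} moduli:
\begin{equation}
\begin{aligned}
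f(r)&=\frac{dF(r)}{d(r^2)}=\begin{cases}1+\ell,&r\le\Delta,\\ \ln r^2+\Delta^2/r^2,&r\ge\Delta,\end{cases}\\
b(s)&=-\frac{dB(\Delta s)}{d(s^2)}=\begin{cases}\Delta^2,&\Delta s\le1,\\ \Delta(1+\ln\Delta s)/s,&\Delta s\ge1.\end{cases}
\end{aligned}
\end{equation}
Both are continuous. The function $f$ is non-decreasing, $b$ is non-increasing, and $s\,b(s)$ is non-decreasing. Since $\Delta^2\ge1+\ell$, we also have
\begin{equation}
b(\Delta)\ge f(\Delta).
\label{bf}
\end{equation}

Thus $F$ is convex in $|z|^2$, and $B$ is convex in $|w|^2=|z|^2+2\delta\re z+\delta^2$. It follows that $U$ is a convex function of $(X,Y)=(\re z,|z|^2)$ on the convex region $Y\ge X^2$. This change of variables is a standard device in quadratic optimization. It shows that every local minimum of $U$ is a global one.

Take a real point $z=r>0$ with $s=r+\delta\ge0$, and define
\begin{equation}
\kappa=f(r)-b(s),\qquad H=h+\delta f(r).
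\end{equation}
The slope of the potential along the real axis can be written in three ways,
\begin{equation}
G(r)\equiv\tfrac12U'(r)=rf(r)-s\,b(s)-h=r\kappa-\big(h+\delta\,b(s)\big)=s\kappa-H .
\label{G}
\end{equation}
Bounding $F$ and $B$ from below by their tangents in the squared moduli gives, for every complex $z$,
\begin{equation}
U(z)\ge U(r)+2G(r)\re(z-r)+\kappa\,|z-r|^2 .
\label{bound}
\end{equation}
A zero of $G$ with $\kappa>0$ is therefore the unique minimum of $U$.

\subsection{The ground state}

We now show that such a zero exists. Our only assumption is that the masses are below the cutoff, in the sense that
\begin{equation}
L>1,\qquad L>f(\lambda+\Delta).
\label{domain}
\end{equation}
This holds whenever $\Lambda$ and $\lambda+\Delta m$ are less than $m_G/\sqrt e$. For $\Delta m\ll m_G$ it holds up to $\lambda=m_G-O(\Delta m)$.

Suppose first that $\delta\ge0$, as in \eqref{small}. By \eqref{bf} and the monotonicity of $s\,b(s)$,
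\[
G(\Delta)\le\Delta\,[f(\Delta)-b(\Delta)]-h<0 .
\]
Since $G\to+\infty$ at large $r$, there is a zero with $r>\Delta$. At this zero $r\kappa=h+\delta\,b>0$.

Now let $\delta<0$, so that $|\delta|\le\lambda$ and $h/|\delta|\ge L$. Define $r_*$ by $f(r_*)=h/|\delta|$. Then $H$ vanishes at $r_*$ and is positive below it. By \eqref{domain}, $r_*>\lambda+\Delta$, and so $s_*=r_*+\delta>\Delta$. Hence
\[
b(s_*)\le b(\Delta)<L\le f(r_*),\qquad G(r_*)=s_*\kappa>0 .
\]
Here we used that $b(\Delta)$ equals $\Delta^2$ for $\Delta\le1$ and $f(\Delta)$ for $\Delta\ge1$. At $r_0=\max(\Delta,|\delta|)$, either $s=0$, or $r_0=\Delta$ and $\kappa\le f(\Delta)-b(\Delta)\le0$. In both cases $G(r_0)\le-H<0$. There is a zero between $r_0$ and $r_*$, and at this zero $s\kappa=H>0$.

We conclude that the ground state is unique and lies at the real point $z=r$ which solves
\begin{equation}
r\ln r^2+\frac{\Delta^2}r-h=\Delta\times\begin{cases}p,&p\le1,\\1+\ln p,&p\ge1,\end{cases}\qquad p=\Delta(r+\delta),
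\label{vac}
\end{equation}
and satisfies
\begin{equation}
r>\Delta,\qquad s>0,\qquad \kappa>0,\qquad H=s\kappa>0 .
\label{pos}
\end{equation}
Below, $r$, $s$, $p$, $\kappa$ and $H$ refer to this solution unless stated otherwise. The first inequality shows that the fermions never become massless. The radial curvature is strictly positive,
\begin{equation}
R\equiv G'(r)=\kappa+rf'(r)-s\,b'(s)\ge\kappa>0 .
\end{equation}
By the implicit function theorem, the ground state and its energy are real-analytic in $(\Delta,\lambda,\upsilon)$ except at $p=1$. Appendix~B shows that the solution is also stable against fluctuations of non-zero momentum.

\section{Strong coupling regime}\label{sec:strong}

\subsection{Effective action and electric flux}

For $p<1$ all the fields $n^l$ and $\xi^l$ are massive. Including a constant electric field $\cE$, the Minkowski effective Lagrangian is
\begin{equation}
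{\mathcal L}_{\rm eff}=\frac{\cE^2}{2e_\gamma^2}+\frac{\theta-N\alpha}{2\pi}\,\cE-V+O(N\cE^3),\qquad \alpha=\arg z .
\label{Leff}
\end{equation}
The term $N\alpha$ is the chiral anomaly. It is the phase of $\prod_l\cM_l=z^N-\Delta^N$, up to a correction that is exponentially small because $r>\Delta$. We fix the origin of $\theta$ as in \cite{GIY}, so that at $\theta=0$ one of the supersymmetric vacua lies at positive $z$. The one-loop photon coupling \cite{W79,GIY} is summed with the help of \eqref{avg}:
\begin{equation}
\frac1{e_\gamma^2}=\frac1{4\pi}\sum_l\Big[\frac1{3M_l^2}+\frac2{3|\cM_l|^2}\Big]=\frac N{4\pi}\,Z,\qquad
Z=\frac1{3(1-p^2)}+\frac2{3(r^2-\Delta^2)} .
\end{equation}

By the Gauss law the momentum conjugate to $A_1$ is constant, and it is quantized in units of the charge of $n^l$ \cite{Coleman}:
\begin{equation}
\frac{\cE}{e_\gamma^2}+\frac{\theta-N\alpha}{2\pi}=-k,\qquad k\in{\mathbb Z}.
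\end{equation}
The integer $k$ changes only across a charged quantum, which is a kink. It cannot be changed by varying $\sigma$. The quasivacua are thus labeled by $k$, and $\alpha$ must be minimized at fixed $k$.

\subsection{Vacuum energies}

At fixed $|z|=r$ the derivative of $U$ with respect to $\re z$ is $-2(h+\delta\,b)=-2r\kappa$. The potential therefore rises by $\kappa r^2\alpha^2$ at small $\alpha$. Adding the electric energy $\cE^2/2e_\gamma^2$, we find the energy density in the sector $k$, measured from the ground state at $\theta=0$:
\begin{equation}
\frac N{4\pi}\left[\kappa r^2\alpha^2+\frac2Z\Big(\alpha-\frac{\theta+2\pi k}N\Big)^2\right].
\label{Ek}
\end{equation}
For fixed $k$ both $\alpha$ and $\cE$ are $O(1/N)$. The induced shifts of $|z|$ and $a$ are then $O(1/N^2)$, and the omitted terms are of higher order in $1/N$. No smallness of the deformation is needed.

For every $\lambda>0$, Eq.~\eqref{Ek} has exactly one minimum,
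\begin{equation}
\alpha_k=\frac{\theta+2\pi k}N\,(1-A),\qquad A=\frac{\kappa r^2Z}{2+\kappa r^2Z},\qquad 0<A<1 .
\label{alpha}
\end{equation}
Its energy is $\frac12\chi\,(\theta+2\pi k)^2$, where $\chi$ is the topological susceptibility. At $\theta=0$ the force which confines the kinks is the splitting of the first quasivacuum,
\begin{equation}
E_1-E_0=2\pi^2\chi=\frac\pi N\left[\frac1{\kappa r^2}+\frac1{6(1-p^2)}+\frac1{3(r^2-\Delta^2)}\right]^{-1}.
\label{chi}
\end{equation}
The quasivacua with fixed $k$ are long-lived, since the kink mass is $O(1)$ and the force is $O(1/N)$. At $k\sim N$ the electric field is generically of order $\Lambda^2$, and pair creation is not suppressed by $N$ \cite{Lawrence,SYY}. The exception $k=N/2$ is treated in Sec.~\ref{sec:top}.

The rule that the potential and the electric stiffness add in series is familiar from large-$N$ QCD \cite{W80,DV}. It also appears in a \CP\ model with light flavors \cite{DSVY}. The quantity $A$ is the residue of the massless photon pole found in Appendix~B of \cite{GIY}. The new point is that both stiffnesses are now known in the whole phase.

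By \eqref{pos}, each term in the bracket of \eqref{chi} is positive and analytic for $p<1$. The kinks are therefore confined at every $\lambda>0$, and \emph{there is no phase transition inside the strong coupling region}.

\subsection{Equal mass case}

At $\Delta=0$ the solution depends only on the parameter $\omega=h/2=(\lambda/\Lambda)\ln(m_G/\Lambda)$ of \cite{GIY}. Equations \eqref{vac} and \eqref{chi} become
\begin{equation}
r\ln r=\omega,\qquad E_1-E_0=\frac{6\pi}N\,\frac{r^2\ln r^2}{6+(r^2+2)\ln r^2}.
\end{equation}
The splitting increases monotonically with $\omega$, because no term in the bracket of \eqref{chi} increases with $r$. At small $\omega$ we have $E_1-E_0\simeq2\pi\omega/N$ and $A\simeq\omega$, and the electric part of the energy is $2\pi\omega^2/N$. All three agree with \cite{GIY}. At large $\omega$ we get $\chi\to3\Lambda^2/\pi N$, the value in the bosonic model \cite{DLD,W79}.

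We can now see how the apparent transition at $\omega\sim1$ arose. In \cite{GIY} the anomaly was modeled by a periodic potential for $\alpha$, made of parabolas restricted to intervals of width $2\pi/N$. This ties $k$ to the interval in which $\alpha$ lies, and a quasivacuum is lost when its minimum leaves that interval. Moreover, the approximation $A\simeq\omega$ makes $\alpha_1$ vanish at $\omega=1$. In \eqref{Ek} the integer $k$ is independent of $\alpha$, and the exact $A$ never reaches unity. The confining energy passes from the $\sigma$ potential to the electric field by a smooth crossover.

\section{Higgs regime}\label{sec:higgs}

\subsection{Quasivacua}

For $p>1$ the condensate screens a constant electric field, and the flux $k$ no longer labels states. Instead the vacua are labeled by the component $n^j$ that condenses. To resolve them we must keep the discreteness of the angles $\varphi_l$.

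Write $w=|w|e^{i\psi}$ and $\epsilon=\psi-\varphi_j$. The condition $M_j^2=0$ fixes $a=2p\cos\epsilon$, and the other masses are
\begin{equation}
M_{j+l}^2=4p\,\sin\frac{\pi l}N\,\sin\Big(\frac{\pi l}N-\epsilon\Big),\qquad l=1,\dots,N-1 .
\label{Mj}
\end{equation}
They are all positive if and only if
\begin{equation}
|\epsilon|<\frac\pi N .
\label{wedge}
\end{equation}
Here, unlike at strong coupling, a quasivacuum is indeed lost when it leaves its interval, because a neighboring component becomes tachyonic. We show in Appendix~A that inside the interval
\begin{equation}
\langle\Phi(M^2)\rangle=-2p\ln p\,\cos\epsilon+O(N^{-3}).
\label{pin}
\end{equation}

The remaining part of the potential is $F(|w-\delta|)-2h\re(w-\delta)$. At fixed $|w|=s$ it rises by $s(h+\delta f)\psi^2=sH\psi^2$. For fixed $j$, taken modulo $N$ with either sign, the potential near the ground state is therefore
\begin{equation}
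U_j=U(r)+R\,(|w|-s)^2+sH\psi^2+p\ln p\,(\psi-\varphi_j)^2,
\label{Uj}
\end{equation}
up to terms of higher order in $1/N$. Define
\begin{equation}
\rho=\frac{p\ln p}{sH}=\frac{\Delta\ln p}{h+\delta f(r)} .
\label{rho}
\end{equation}
The minimum of \eqref{Uj} is at $\epsilon=-\varphi_j/(1+\rho)$. By \eqref{wedge}, the $j$-th quasivacuum exists if and only if
\begin{equation}
\rho>2|j|-1,
\label{exist}
\end{equation}
and its energy is
\begin{equation}
E_j-E_0=\frac{\pi j^2}N\left[\frac1{\kappa s^2}+\frac1{p\ln p}\right]^{-1}.
\label{Ej}
\end{equation}
In particular, kinks between the ground state and its neighbors exist exactly for $\rho>1$. The lines $\rho=2|j|-1$ are spinodals of excited states, and the ground state is analytic across them.

As a check, consider weak coupling, $\ell\gg1$, with $r$ and $s$ of order $\Delta$. Then $\ln p\simeq f\simeq\ell$, and the thresholds are
\begin{equation}
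\upsilon+2\lambda\,\frac{\ln(m_G/\Delta m)}{\ln(\Delta m/\Lambda)}\simeq\frac{2\Delta m}{2|j|-1}.
\end{equation}
At $\lambda\to0$ this is the classical result of \cite{GIY}. For $j=1$ it is the quantum estimate given there, except that the factor 2 in front of $\lambda$ is absent in that estimate.

\subsection{Strong--Higgs phase transition}

Setting $p=1$ in \eqref{vac} gives the transition line,
\begin{equation}
h=r\ln r^2+\frac{\Delta^2}r-\Delta,\qquad r=\frac1\Delta-\delta,
\label{line}
\end{equation}
on the branch selected by \eqref{pos}.

This line is crossed at most once as $\Delta$ grows at fixed $\lambda$ and $\upsilon$. To see this, regard $G$ as a function of $p$ and $\Delta$, with $r=p/\Delta-\delta$. At $p=1$ we have $R=\kappa+2(1-\Delta^2/r^2)$, and on both sides of the line
\[
\partial_pG=\frac R\Delta,\qquad \partial_\Delta G=-\frac R{\Delta^2}-2\Big(1-\frac\Delta r\Big).
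\]
Hence at every crossing
\begin{equation}
p'\equiv\frac{dp}{d\Delta}=\frac1\Delta+\frac{2\Delta}R\Big(1-\frac\Delta r\Big)>0 .
\end{equation}
Since $p=0$ at $\Delta=0$, the theory starts at strong coupling and never returns there once it has left. For $\delta\ge0$ the crossing is at $\Delta<1$, because $p>\Delta^2$.

The two branches of $B$ differ by
\[
-2p\ln p-(1-p^2)=\tfrac13(p-1)^3+O\big((p-1)^4\big).
\]
The minimum is non-degenerate, so to leading order this difference can be evaluated on the continued strong coupling solution. The energy and its first two derivatives are continuous, while
\begin{equation}
\frac{\partial^3E_0}{\partial\Delta^3}\bigg|_{\rm Higgs}-\frac{\partial^3E_0}{\partial\Delta^3}\bigg|_{\rm strong}=\frac N{2\pi}\,p'^{\,3}>0 .
\label{jump}
\end{equation}
The transition is of third order along the entire line. As in the Gross--Witten transition \cite{GW}, a gap in a continuous spectrum closes: the lightest boson has mass $1-p$. By \eqref{branches} and \eqref{chi}, the condensate $|n|^2$ vanishes linearly on one side and the confining force vanishes linearly on the other.

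Near the supersymmetric point $\Delta=1$, Eq.~\eqref{line} gives $h+\delta\simeq6(1-\Delta)^2$. With \eqref{small} this reads
\begin{equation}
\wt\mu_{\rm crit}\simeq\frac{12\,(\Lambda-\Delta m)^2}{\Lambda\,\big[1+2\wt\lambda_0(L-1)\big]} .
\end{equation}
The line is tangent to the $\Delta m$ axis. The estimate in \cite{GIY} is linear in $\Lambda-\Delta m$ because it uses the displacement of $\sigma$ computed at $\Delta m=0$. That approximation fails here, since the supersymmetric curvature $R=2(1-\Delta^2)$ vanishes at $\Delta=1$.

The opposite limit provides another check. By \eqref{G}, the line can be written as $f=\Delta^2+\Delta H$. For heavy fermions $f$ is nearly constant and plays the role of the coefficient $c$ of $|\sigma|^2$ in \cite{SIY}. The $Z_N$ symmetry is restored as $H\to0$, and we recover their critical point $\Delta m=\sqrt c\,\Lambda$.

Finally, $H>0$ implies that $\rho=0$ on the transition line, whereas the quasivacua require $\rho>1$. None of the lines $\rho=2|j|-1$ can meet the transition line at $\lambda>0$.

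\section{Continuum limit}\label{sec:cont}

Let $m_G\to\infty$ at fixed $h$. By \eqref{small}, $\delta=O(h/L)\to0$, and the model depends on $h$ and $\Delta$ only. The transition line becomes
\begin{equation}
h_c=-\frac{2\ln\Delta}\Delta-\Delta(1-\Delta^2),\qquad 0<\Delta<1 .
\label{hc}
\end{equation}

\subsection{Cascade lines}

In the Higgs phase put $r=\Delta e^u$ with $u>0$, and $P=\ln p=\ell+u$. Equation \eqref{vac} becomes
\begin{equation}
\frac h\Delta=\frac{r\kappa}\Delta=P\,(e^u-1)+S(u),\qquad S(u)=ue^u+e^{-u}-1\ge0 .
\label{hu}
\end{equation}
The threshold $\Delta P=(2j-1)h$ is linear in $P$. For $j\ge1$ the $j$-th line is therefore
\begin{equation}
P=\frac{(2j-1)\,S(u)}{2j-(2j-1)e^u},\qquad \Delta=e^{(P-u)/2},\qquad h=\frac{\Delta P}{2j-1},
\label{cascade}
\end{equation}
with $0<u<\ln\frac{2j}{2j-1}$.

At small $u$ we have $S\simeq3u^2/2$, so $\Delta\simeq1-u/2$ and $h\simeq6(1-\Delta)^2$. Every line starts at the supersymmetric point and leaves it towards $\Delta<1$, along the transition line. The function $P(u)$ is a product of positive, increasing, convex functions, so $P-u$ is convex and each line turns around exactly once. It then runs to $\Delta=\infty$ with $h\simeq\Delta\ell/(2j-1)$. The first line recrosses $\Delta=1$ where $2he^h=1$, that is, at $h\approx0.35$.

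For $\Delta m$ slightly below $\Lambda$, increasing the deformation thus produces the sequence
\[
\text{strong coupling}\ \to\ \text{Higgs, no kinks}\ \to\ \text{Higgs, kinks}\ \to\ \text{Higgs, no kinks}.
\]

\subsection{The highest quasivacuum}\label{sec:top}

Take $N$ even and consider the negative axis, $z=-r$. In this subsection $r$ is a variable and $\kappa=f(r)-b(r)$. A stationary point obeys $h=-r\kappa$, and it is a radial minimum if $(r\kappa)'>0$. The potential $U$ has an angular maximum there, but the state can be stabilized by the flux $k=N/2$ or by a condensate of $n^{N/2}$.

\paragraph{Strong coupling, $\Delta r<1$.}
For $r<\Delta$ we have $(r\kappa)'=\kappa<0$. A minimum therefore needs $r>\Delta$, and hence $\Delta<1$. In that range
\[
(r\kappa)'=\ln r^2+2-\Delta^2/r^2-\Delta^2
\]
increases with $r$. It is negative at $r=\Delta$ and positive at $r=1$, where $\kappa=0$. The radial minimum exists until $(r\kappa)'=0$, which gives the line
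\begin{equation}
\Delta^2=\frac{r^2(2+\ln r^2)}{1+r^2},\qquad h=\frac{2r\,(r^2-1-\ln r^2)}{1+r^2},\qquad e^{-1}\le r\le1 .
\label{topS}
\end{equation}
There is no earlier angular instability. For $r<1$ we have $1-p^2\ge r^2-\Delta^2$, so $2/Z\ge2(r^2-\Delta^2)$. The angular stiffness in \eqref{Ek} then obeys
\[
\kappa r^2+2/Z\ge r^2\,(r\kappa)'>0 .
\]
The line \eqref{topS} lies inside the strong coupling phase. Indeed, $r\kappa$ is convex and has slope $2(1-\Delta^2)$ at $r=1$, so along the line $h\le2(1-\Delta^2)(1-\Delta)<h_c$. At $\Delta=0$ it gives $h=2/e$, the value at which the highest solution was seen to disappear in \cite{GIY}. This spinodal is what remains of the boundary between the two strong coupling phases. It affects neither the ground state nor its kinks.

\paragraph{Higgs, $\Delta r>1$.}
By \eqref{hu}, $\kappa\ge0$ for $r\ge\Delta$. A solution therefore needs $r<\Delta$, and hence $\Delta>1$. The equation is $h=\Delta(1+\ln\Delta r)-(1+\ell)r$, and the radial minimum has $r>\Delta/(1+\ell)$. It exists for
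\begin{equation}
h<\Delta\,\big[\ell-\ln(1+\ell)\big].
\label{topH}
\end{equation}
By \eqref{pin} the angular stiffness is $p\ln p-hr=r\,[(1+\ell)r-\Delta]$, which is positive in the same range.

At fixed $h>0$ there are no Higgs quasivacua at intermediate angles. The angular equation $p\ln p\,\sin\epsilon=-h|z|\sin\psi$, together with \eqref{wedge}, forces $\sin\psi=O(1/N)$. Furthermore, \eqref{topH} implies $h<\Delta\ell$, and then $\rho>1$ in the ground state. The quasivacua $j=\pm1$ are thus the last to disappear.

\section{Conclusions: Phase diagram}\label{sec:concl}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=5.3cm,y=3.8cm,
declare function={
SS(\x)=\x*exp(\x)+exp(-\x)-1;
PP(\x,\y)=\y*SS(\x)/(\y+1-\y*exp(\x));
RR(\x)=exp(\x*\x-1);}]
\draw[->] (0,0)--(2.1,0) node[right]{$\Delta m/\Lambda$};
\draw[->] (0,0)--(0,1.6) node[above]{$h/\Lambda$};
\draw[very thick] plot[domain=0.58:1,samples=40,variable=\t]
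 (\t,{-2*ln(\t)/\t-\t+\t*\t*\t});
\draw[dashed] plot[domain=0:0.485,samples=40,variable=\t]
 ({exp((PP(\t,1)-\t)/2)},{exp((PP(\t,1)-\t)/2)*PP(\t,1)});
\draw[dashed] plot[domain=0:0.243,samples=40,variable=\t]
 ({exp((PP(\t,3)-\t)/2)},{exp((PP(\t,3)-\t)/2)*PP(\t,3)/3});
\draw[dotted,thick] plot[domain=0:1,samples=40,variable=\t]
 ({\t*RR(\t)*sqrt(2/(1+RR(\t)*RR(\t)))},{2*RR(\t)*(1-2*\t*\t/(1+RR(\t)*RR(\t)))});
\draw[dotted,thick] plot[domain=1:2,samples=30,variable=\t]
 (\t,{\t*(2*ln(\t)-ln(1+2*ln(\t)))});
\fill (1,0) circle[radius=2pt] node[below]{$1$};
\node[left] at (0,0.736) {$2/e$};
\node[align=center] at (0.3,1.1) {strong\\coupling};
\node[align=center] at (0.92,1.2) {Higgs,\\no kinks};
\node[align=center] at (1.45,0.95) {Higgs,\\kinks};
\end{tikzpicture}
\caption{Phase diagram in the continuum limit. The solid curve is the third order line \eqref{hc}. The dashed curves are the lines \eqref{cascade} for $j=1$ (upper) and $j=2$. The dotted curves are the spinodals \eqref{topS} and \eqref{topH} of the highest quasivacuum.}
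\label{fig}
\end{figure}

At large $N$ the ground state of the $\mu$-deformed \CP\ model has two phases, separated by the third order line \eqref{line}. This holds for all $\lambda>0$ and $\upsilon\ge0$ in the range \eqref{domain}, and so does not depend on the unknown form of these couplings at intermediate $\mu$. The other curves in Fig.~\ref{fig} are limits of metastability. In the continuum limit all of them end at the supersymmetric point $\Delta m=\Lambda$, $\mu=0$.

In the bulk theory the quasivacua are excited strings and the kinks are confined monopoles. Monopoles exist on the lightest string throughout the strong coupling phase, where they are bound to antimonopoles by the force \eqref{chi}. In the Higgs phase they exist only for $\rho>1$, with the force \eqref{Ej} at $j=1$. At any $\mu>0$ these two regions are separated by the monopole-free strip $0<\rho<1$.

These statements concern the leading order in $1/N$ and translation-invariant vacua. The sums over flavors differ from integrals when $|p-1|\lesssim1/N$, and we have not studied this window. It decides whether the third order line is rounded at finite $N$, as the transition of the supersymmetric model is.

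\section*{Appendix A. The sum over flavors in the Higgs phase}
\addcontentsline{toc}{section}{Appendix A. The sum over flavors in the Higgs phase}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

The masses \eqref{Mj} are the values of $t(\phi)=2p(\cos\epsilon-\cos\phi)$ at $\phi=\varphi_l-\psi$. For $|\epsilon|<\pi/N$ these values are non-negative, so we may replace $\Phi(t)$ by the continuous function $t(1-\ln|t|)$. We use
\begin{equation}
\ln|t|=\ln p-2\sum_{k\ge1}\frac{\cos k\epsilon\,\cos k\phi}k .
\end{equation}
Multiplying by $t$, we find that the constant term in the Fourier series of $t(1-\ln|t|)$ is $-2p\ln p\cos\epsilon$. For $k\ge2$ the coefficient of $\cos k\phi$ is
\begin{equation}
-4p\left[\frac{\cos\epsilon\,\cos k\epsilon}{k(k^2-1)}+\frac{\sin\epsilon\,\sin k\epsilon}{k^2-1}\right].
\end{equation}
The series converges absolutely, and the average over $N$ equally spaced points keeps only $k=0,N,2N,\dots$. Since $|\sin\epsilon|<\pi/N$, the terms with $k\ne0$ add up to $O(N^{-3})$. This proves \eqref{pin}. The error is smaller than the terms of order $N^{-2}$ kept in \eqref{Uj}.

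The condensate follows from the identity $\prod_{l=1}^{N-1}2\sin(\pi l/N-\epsilon)=\sin N\epsilon/\sin\epsilon$:
\begin{equation}
4\pi|n|^2=\sum_{l\ne j}\ln M_l^2=(N-1)\ln p+\ln\frac{N\sin N\epsilon}{\sin\epsilon}.
\end{equation}
For $p>1$ it is positive and agrees with \eqref{branches}, except exponentially close to the ends of the interval \eqref{wedge}.

\section*{Appendix B. Stability at non-zero momentum}
\addcontentsline{toc}{section}{Appendix B. Stability at non-zero momentum}
\renewcommand{\theequation}{B.\arabic{equation}}
\setcounter{equation}{0}

Consider fluctuations $\hat a$ and $\hat z$ with Euclidean momentum $q$. The bare terms and the tadpoles do not depend on $q$. The remaining contributions to the quadratic action involve
\begin{equation}
\Pi(q,M)=\frac1{4\pi}\int_0^1\frac{dx}{M^2+x(1-x)q^2}.
\end{equation}

By \eqref{masses}, the bosons contribute
\begin{equation}
-\frac12\sum_l\Pi_l(q)\,\Big[\hat a-2\Delta\re\big(\hat ze^{-i\varphi_l}\big)\Big]^2 .
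\end{equation}
Here $\Pi_l=\Pi(q,M_l)$, except that $\Pi_j=2|n|^2/q^2$ for a condensed component. The integral over $D$ runs along the imaginary direction of $\hat a$ and selects the maximum of this expression over real $\hat a$. Every $\Pi_l$ decreases with $q$, so the maximum is not smaller than its limit at $q\to0$.

For each fermion, let $\hat z_\parallel$ and $\hat z_\perp$ be the components of $\hat z$ along and orthogonal to $\cM_l$. The momentum-dependent part of the fermion loop is
\begin{equation}
\frac12\,\Pi(q,|\cM_l|)\Big[(q^2+4|\cM_l|^2)\,\hat z_\parallel^2+q^2\,\hat z_\perp^2\Big].
\end{equation}
Since $x(1-x)\le1/4$, we have $(q^2+4M^2)\,\Pi(q,M)\ge1/\pi$, with equality at $q=0$. This contribution is therefore also smallest at $q=0$.

Finally, the photon has a positive quadratic form, and its mixing with $\hat z_\perp$ is imaginary in Euclidean space. Integrating it out adds a non-negative term.

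The quadratic form for $\hat z$ at any $q$ is thus bounded below by that of the potential for constant fields. The latter is positive in the ground state by \eqref{bound}, and in the Higgs quasivacua \eqref{exist} by \eqref{Uj}.

\end{document}
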